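\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\e}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title[Metrizable enveloping semigroups]
{Metrizable enveloping semigroups and Asplund representations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{almost equicontinuous, Asplund space, difference quotient,
enveloping semigroup, Radon--Nikod\'ym system}

\begin{abstract}
Let a topological group $G$ act continuously on a compact metric space
$X$. A theorem of Glasner, Megrelishvili and Uspenskij asserts the
equivalence of three properties: (1) the action is hereditarily almost
equicontinuous; (2) it has a proper representation on an Asplund Banach
space; (3) its enveloping semigroup is metrizable. We give a short proof
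of the whole theorem from textbook facts. The Asplund space, previously
obtained by interpolation, is given by one formula: following a device
of Kalton, we take a space of difference quotients on a closed invariant
subset of $X\times X\times[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $G$ is a topological group and $X$ is a \emph{compact metric
$G$-space}, that is, a compact metric space $(X,d)$ with a jointly
continuous action of $G$. We scale $d$ so that $d\le1$. The pointwise
limits of nets of translations $x\mapsto gx$ form a compact subspace
$E(X)$ of $X^X$, called the \emph{enveloping semigroup}. Its size
reflects the complexity of the action: it is a circle for an irrational
rotation, while for the full shift on two symbols it is not metrizable.

For a real Banach space $V$, let $B_V$ be its closed unit ball and
$\Iso(V)$ its group of surjective linear isometries, with the strong
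operator topology. A \emph{proper representation} of $(G,X)$ on $V$
consists of a continuous homomorphism $h:G\to\Iso(V)$ and a topological
embedding $\alpha$ of $X$ in the weak$^*$ compact ball $B_{V^*}$ such that
\[
\alpha(gx)(v)=\alpha(x)\bigl(h(g)^{-1}v\bigr)
\qquad(g\in G,\ x\in X,\ v\in V).
\]
The space $V$ is \emph{Asplund} if all its separable subspaces have
separable duals. Systems that have a proper representation on such a
space are called \emph{Radon--Nikod\'ym} (RN) \cite{Me03,GM06}.

Equicontinuity is conveniently expressed through the $G$-invariant metric
\[
d_G(x,y)=\sup_{g\in G}d(gx,gy),\qquad d\le d_G\le1.
\]
Topological terms refer to $d$ unless another metric is named. Let
$Y\subset X$ be nonempty, closed and invariant. A point $y\in Y$ is an
\emph{equicontinuity point} of $Y$ if each $d_G$-ball about $y$ contains
a neighborhood of $y$ in $Y$. If such points are dense in every such $Y$,
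the system is \emph{hereditarily almost equicontinuous} (HAE).

The following is the main result of Glasner, Megrelishvili and Uspenskij
in \cite{GMU}.

\begin{theorem}[{\cite[Theorem 1.2]{GMU}}]\label{th:main}
Each of the following properties of a compact metric $G$-space $X$
implies the other two:
\begin{enumerate}
\item $(G,X)$ is HAE;
\item $(G,X)$ has a proper representation on an Asplund space;
\item $E(X)$ is metrizable.
\end{enumerate}
\end{theorem}

The hardest part is the construction of the Asplund space. It is not
carried out in \cite{GMU}, where the equivalence of (1) and (2) is quoted
from \cite[Theorem 9.14]{GM06}. Glasner and Megrelishvili later gave
brief treatments of metrizability in \cite[Lemma 4.4]{GM12} and
\cite[Theorem 6.12]{GM13}. The first is purely topological and produces
no representation, and the second invokes the representation theorem
\cite[Theorem 7.1]{GM13}. The representations in \cite{Me03,GM06,GM13}
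come from the interpolation method of Davis, Figiel, Johnson and
Pe\l czy\'nski \cite{DFJP}, whose Asplund version is due to Stegall
\cite{St}. One takes the symmetric convex hull $C$ of an invariant family
of functions, renorms $C(X)$ by each of the sets $2^nC+2^{-n}B_{C(X)}$,
and passes to the diagonal of the $\ell_2$-sum of the resulting spaces.
It must then be shown that this diagonal is Asplund and that $G$ acts on
it continuously.

Our purpose is to prove all of Theorem~\ref{th:main} without this
machinery. We enlarge $X$ to a compact $G$-space $Z$ and write down an
invariant subspace $V$ of $C(Z)$. Since $V$ carries the ordinary supremum
norm, continuity of the representation is automatic. Separability of
$V^*$ comes from one linear identity, \eqref{eq:key} below, and the Riesz
representation theorem.

The idea behind $Z$ is Kalton's. In the proof of \cite[Theorem 6.2]{Ka},
on preduals of Lipschitz-free spaces, he treats difference quotients as
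continuous functions on a compact set of triples $(x,y,t)$; see also
\cite[Section 2]{GPR}. The use of such quotients for H\"older functions
goes back to de Leeuw \cite{dL}. Related embeddings in duals of spaces of
continuous Lipschitz functions appear in \cite{JNR,Ra,Me24}. What we add
is the observation that Kalton's set of triples for the metric
$\sqrt{d_G}$ is a $G$-space, and that a variant of his quotients which
needs no base point yields the required representation. We have not seen
this application in the literature. Kalton's theorem itself is not used.
The other steps are streamlined forms of known arguments, and are
credited where they occur.

Section~\ref{s:pre} collects what we need about function spaces.
Sections~\ref{s:12}, \ref{s:23} and~\ref{s:31} prove
$(1)\Rightarrow(2)$, $(2)\Rightarrow(3)$ and $(3)\Rightarrow(1)$,
respectively. Section~\ref{s:rem} comments on the scope of the method.

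\section{Function spaces: prerequisites}\label{s:pre}

Besides the theorems of Baire, Hahn--Banach and Riesz, we use the fact
that the space $C(K,L)$ of continuous maps, with the sup-metric, is
separable when $K$ is compact metrizable and $L$ is a separable metric
space \cite[Theorem 4.19]{Ke}. We also recall that a supremum of
continuous functions is lower semicontinuous. This applies to $d_G$ on
$X\times X$.

The next statement is classical; a stronger one can be found in \cite{Ha}.

\begin{proposition}\label{p:dual}
Let $Z$ be a compact metrizable space and $V$ a closed linear subspace of
$C(Z)$. For $z\in Z$ define $\delta_z\in B_{V^*}$ by $\delta_z(v)=v(z)$.
If $\{\delta_z:z\in Z\}$ is norm separable, then so is $V^*$.
\end{proposition}

\begin{proof}
Let $(\delta_{z_n})$ be a norm dense sequence in $\{\delta_z:z\in Z\}$.
We show that its linear span is dense in $V^*$. Let $\phi\in V^*$ and
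$\e>0$. By the Hahn--Banach and Riesz theorems, $\phi$ is integration
against a finite signed Borel measure $\mu$ on $Z$. The closed sets
\[
F_n=\{z\in Z:|v(z)-v(z_n)|\le\e\text{ for all }v\in B_V\}
\]
cover $Z$, so the Borel sets $A_n=F_n\setminus\bigcup_{k<n}F_k$ partition
$Z$. The series $\psi=\sum_n\mu(A_n)\delta_{z_n}$ converges absolutely in
$V^*$, and for $v\in B_V$ we have
\[
|\phi(v)-\psi(v)|\le\sum_n\int_{A_n}|v(z)-v(z_n)|\,d|\mu|(z)
\le\e\norm{\mu}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}: Part 1}\label{s:12}

The implication $(1)\Rightarrow(2)$ is the combination of the two
propositions below. The first is known from \cite{GM06}. We prove it by
the exhaustion argument of \cite[Proposition 2.5]{GMU}, which is an
equivariant form of a result of Michael and Namioka \cite{MN}.

\begin{proposition}\label{p:sep}
If $(G,X)$ is HAE, then $(X,d_G)$ is separable.
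\end{proposition}

\begin{proof}
Fix $\e>0$, and call a set \emph{small} if countably many $d_G$-balls of
radius $\e$ cover it. It suffices to show that $X$ is small. The union
$U$ of all small open sets is small, because $X$ has a countable base. It
is invariant, because $G$ acts by homeomorphisms that preserve $d_G$. If
$Y=X\setminus U$ is nonempty, it has an equicontinuity point $y$. Then
$y$ has an open neighborhood $O$ in $X$ such that $O\cap Y$ lies in one
$d_G$-ball of radius $\e$. Hence $O\subset U\cup(O\cap Y)$ is small and
$y\in U$, a contradiction.
\end{proof}

\begin{proposition}\label{p:rep}
If $(X,d_G)$ is separable, then $(G,X)$ has a proper representation on a
Banach space $V$ such that $V^*$ is separable. In particular, $(G,X)$ is
RN.
\end{proposition}

\begin{proof}
\emph{The space.} Put
\[
Z=\{(x,y,t)\in X\times X\times[0,1]:d_G(x,y)\le t^2\}.
\]
Since $d_G$ is lower semicontinuous and invariant, $Z$ is a compact
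metrizable $G$-space under $g(x,y,t)=(gx,gy,t)$. Note that $t=0$ forces
$x=y$.

Let $F$ be the set of all $f\in C(X)$ with $|f(x)-f(y)|\le d_G(x,y)$ for
all $x,y$. This set is closed under composition with translations. It
separates points, since it contains the functions $d(\cdot,a)$, $a\in X$.
For $f\in F$ define a function on $Z$ by
\begin{equation}\label{eq:hat}
\hat f(x,y,t)=f(x)+\frac{f(y)-f(x)}{t},
\end{equation}
where the fraction is read as $0$ if $t=0$. The fraction is continuous
where $t>0$, and its absolute value is at most $t$, so $\hat f\in C(Z)$.
Let $V$ be the closed linear span of $\{\hat f:f\in F\}$ in $C(Z)$.

\emph{The representation.} We have
$\hat f\circ g=\widehat{f\circ g}$, so $h(g)v=v\circ g^{-1}$ defines a
homomorphism $h:G\to\Iso(V)$. It is continuous, because for each $v\in V$
the function $(g,z)\mapsto v(g^{-1}z)$ is continuous and $Z$ is compact.
Put $\alpha(x)=\delta_{(x,x,0)}\in B_{V^*}$. This map is weak$^*$
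continuous, and
\[
\alpha(gx)(v)=v(gx,gx,0)=\alpha(x)\bigl(h(g)^{-1}v\bigr).
\]
As $\alpha(x)(\hat f)=f(x)$, the map $\alpha$ is injective, and so it is
an embedding of the compact space $X$.

\emph{The dual.} For $(x,y,t)\in Z$ with $t>0$ we have
\begin{equation}\label{eq:key}
\delta_{(x,y,t)}=\alpha(x)+\frac{\alpha(y)-\alpha(x)}{t},
\end{equation}
since by \eqref{eq:hat} the two sides agree on every $\hat f$. Given
$x\ne y$, take $t=\sqrt{d_G(x,y)}$. Both $\delta_{(x,y,t)}$ and
$\alpha(x)$ have norm at most $1$, so \eqref{eq:key} gives
\[
\norm{\alpha(y)-\alpha(x)}\le2\sqrt{d_G(x,y)}.
\]
As $(X,d_G)$ is separable, $\alpha(X)$ is norm separable, and so is its
linear span. This span contains every $\delta_z$: by \eqref{eq:key} when
$t>0$, and by the definition of $\alpha$ when $t=0$.
Proposition~\ref{p:dual} shows that $V^*$ is separable. The dual of any
subspace of $V$ is a quotient of $V^*$, so $V$ is Asplund.
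\end{proof}

\section{Proof of Theorem~\ref{th:main}: Part 2}\label{s:23}

We turn to $(2)\Rightarrow(3)$. As in \cite[Sections 3 and 5]{GMU}
(compare \cite[Theorem 4.1]{Na}), we find a countable set on which the
elements of $E(X)$ are determined. The separable subspace used for this
need not be invariant, so no reduction to a separable group is required.

Let $(h,\alpha)$ be any proper representation on an Asplund space $V$.
For $v\in V$ define $\tilde v\in C(X)$ by $\tilde v(x)=\alpha(x)(v)$. Then
\[
\sigma(x,y)=\norm{\alpha(x)-\alpha(y)}
=\sup_{v\in B_V}|\tilde v(x)-\tilde v(y)|
\]
is an invariant, lower semicontinuous metric on $X$. Since $C(X)$ is
separable, there is a countable $A\subset B_V$ such that
$\{\tilde v:v\in A\}$ is uniformly dense in $\{\tilde v:v\in B_V\}$. Let
$W$ be the closed linear span of $A$. The supremum above is unchanged if
$B_V$ is replaced by $A$, and hence also if it is replaced by $B_W$. Thus
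$x\mapsto\alpha(x)|_W$ is an isometry of $(X,\sigma)$ into $W^*$, which
is separable because $V$ is Asplund. Choose a countable $\sigma$-dense
set $D\subset X$.

For fixed $x,y\in X$, the set
$\{p\in X^X:\sigma(px,py)\le\sigma(x,y)\}$ is closed and contains the
translations, so it contains $E(X)$. Every $p\in E(X)$ is therefore a
continuous self-map of $(X,\sigma)$, and is determined by $p|_D$. So
restriction to $D$ is a continuous injection of the compact space $E(X)$
into the metrizable space $X^D$, and $E(X)$ is metrizable.

\section{Proof of Theorem~\ref{th:main}: Part 3}\label{s:31}

It remains to prove $(3)\Rightarrow(1)$. This is the Baire category
argument of \cite[Propositions 2.2--2.4 and Section 4]{GMU}, applied
directly to $d_G$-balls.

Suppose that $E=E(X)$ is metrizable. The translations are dense in $E$,
so $d_G(x,y)=\sup_{p\in E}d(px,py)$. Sending $x$ to the map $p\mapsto px$
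therefore embeds $(X,d_G)$ isometrically in the separable space $C(E,X)$.
Choose a $d_G$-dense sequence $(x_k)$ in $X$.

Let $Y\subset X$ be nonempty, closed and invariant. The sets
\[
Y_{k,n}=\{y\in Y:d_G(y,x_k)\le1/n\}\qquad(k,n\ge1)
\]
are closed, so their boundaries in $Y$ are nowhere dense in $Y$. By
Baire's theorem, the points of $Y$ lying on none of these boundaries are
dense in $Y$. Let $y$ be such a point. For each $n$ it belongs to some
$Y_{k,n}$, and this set is then a neighborhood of $y$ in $Y$ of
$d_G$-diameter at most $2/n$. Hence $y$ is an equicontinuity point of
$Y$. Thus $(G,X)$ is HAE, and Theorem~\ref{th:main} is proved.\qed

\section{Some remarks}\label{s:rem}

\subsection{The role of the square root}

The condition $d_G\le t^2$ makes the fraction in \eqref{eq:hat} tend to
$0$ with $t$. In effect, Lipschitz functions are being measured in a
H\"older norm. The Lipschitz norm itself would not do. For the trivial
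action on $[0,1]$ it gives a space containing an isomorphic copy of
$L_\infty[0,1]$, and such a space is not Asplund.

\subsection{Other classes of Banach spaces}

Interpolation also represents weakly almost periodic metric systems on
reflexive spaces \cite{Me03}, and tame metric systems on spaces not
containing $\ell_1$ \cite{GM12}. The present construction does not
recover these results. Indeed, suppose that $d_G(x,y)\ge c>0$ whenever
$x\ne y$, as happens for every subshift. Then $F$ spans $C(X)$, and
formula \eqref{eq:hat} defines a linear map on $C(X)$ with
$\norm{f}\le\Vert\hat f\Vert\le(1+2/\sqrt c)\norm{f}$. In this case $V$
is isomorphic to $C(X)$.

\subsection{Actions of semigroups}

A semigroup version of Theorem~\ref{th:main} is stated in
\cite[Section 6.4]{GMU}; see also \cite[Theorem 6.12]{GM13}. The proof
above covers it. Adjoin an identity to the acting semigroup $S$. In this
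setting HAE is required of all nonempty closed subsets, invariant or not.
In a representation, $h$ is a strongly continuous anti-homomorphism into
the linear contractions of $V$, with $\alpha(sx)=\alpha(x)\circ h(s)$.
Invariance of $U$ is then not needed in Proposition~\ref{p:sep}, and
Section~\ref{s:31} never uses invariance of $Y$. In
Proposition~\ref{p:rep} put $h(s)v=v\circ s$. There and in
Section~\ref{s:23}, the inequalities $d_S(sx,sy)\le d_S(x,y)$ and
$\sigma(sx,sy)\le\sigma(x,y)$ take the place of invariance of the metrics.

\end{document}
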